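\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proof}{\noindent{\bf Proof.}\ }
\newcommand{\prfe}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hr}{\mathcal{H}}
\newcommand{\Hc}{\mathcal{H}_{\mathcal C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{\mathbf{1}}

\title{Compactness, uniqueness, and non-isolated minimizers
for reduced energy-Casimir functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stable galaxies and gaseous stars can be obtained by minimizing the sum of
$\int\Phi(\rho)$ and the Newtonian potential energy over densities of given
mass. For strictly convex $\Phi$ with suitable growth, G.~Rein showed that
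minimizing sequences converge weakly, up to shifts and subsequences. We treat
every lower semicontinuous $\Phi$. Minimizers exist on an interval of masses,
in whose interior minimizing sequences are strongly compact up to shifts. For
all but countably many of these masses the minimizer is unique up to shifts,
and for almost all of them the excess energy controls the square of the distance
to it. The exceptional masses cannot be removed: already for smooth $\Phi$ in
Rein's class, the minimizers modulo shifts can form any nonempty compact subset
of the line. In particular they need not be isolated, and a minimizer can be an
unstable equilibrium of the Euler-Poisson system.
\end{abstract}

\section{Introduction}

This paper is concerned with a functional which governs the stability of
galaxies and of gaseous stars, and with the way in which its minimizers are
approached by minimizing sequences. A galaxy is commonly described by a phase
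space density $f(t,x,v)\geq0$, $x,v\in\R^3$, which obeys the Vlasov-Poisson system
\[
\partial_tf+v\cdot\nabla_xf+\nabla V\cdot\nabla_vf=0,\qquad
V=\rho_f*\frac1{|\cdot|},\qquad \rho_f=\int f\,dv .
\]
Its flow conserves the mass and the energy-Casimir functional
\[
\Hc(f)=\iint\Big(Q(f)+\frac12|v|^2f\Big)\,dv\,dx-D(\rho_f),\quad
D(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy .
\]
Extending an idea of Wolansky \cite{Wo}, Rein \cite{R1} minimized over the
velocity distribution first. This leaves the reduced functional
\[
\Hr(\rho)=\int\Phi(\rho)\,dx-D(\rho),
\]
where the Legendre transforms of $\Phi$ and $Q$ are related by
\begin{equation}\label{red}
\Phi^*(u)=\int Q^*\Big(u-\frac12|v|^2\Big)\,dv .
\end{equation}
The same functional is the energy of a barotropic gas at rest. The main theorem
of \cite{R1} assumes that $\Phi\in C^1([0,\infty[)$ is strictly convex,
$\Phi(0)=\Phi'(0)=0$, and
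\[
\Phi(r)\geq Cr^{1+1/n}\ \text{ for large } r,\qquad
\Phi(r)\leq Cr^{1+1/n'}\ \text{ for small } r,
\]
with $0<n,n'<3$. We call this \emph{Rein's class}. The theorem says that any
minimizing sequence of prescribed mass has a subsequence which, after shifts,
converges weakly to a minimizer, with strong convergence of the gravitational
fields. Three questions remain. Which assumptions are needed? Is the limit unique,
or at least isolated? How fast is the convergence?

Existence and compactness for convex $\Phi$ go back to Auchmuty and Beals
\cite{AB} and Lions \cite{L}; an approach by symmetrization is due to Burchard
and Guo \cite{BG}. The recent work \cite{CCCY}, which also covers Riesz kernels,
treats $C^2$ pressure laws $P$ with $P'>0$, for masses between two bounds given
by the behavior of $P(r)r^{-4/3}$ at zero and at infinity. Uniqueness is known
under structural conditions which hold for polytropes and white dwarfs, cf.\ Lieb
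and Yau \cite{LY} and also \cite{Ch}. For general $\Phi$, Rein \cite{R2} reported
numerical evidence that minimizers are isolated up to shifts, though not always
unique. His stability theorem for the Euler-Poisson system assumes at least
isolatedness, and he asked whether this can be avoided, as Schaeffer \cite{S}
did in the kinetic case. Finally, Lin, Wang, and Zhu \cite{LWZ} proved local
coercivity of the energy near a linearly stable star, which need not be a global
minimizer. They assume that $P\in C^1$ has positive derivative and power-law
asymptotics, and that the derivative of the mass with respect to the central
density is nonzero.

In the next section we remove all convexity, smoothness, and growth assumptions
from the compactness theorem and obtain strong convergence. In the third section
we show, in the same generality, that the minimizer is unique for all but
countably many masses, and that for almost every mass the convergence holds with
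the optimal rate. One would like to have these statements for every mass. In the
fourth section we show that they fail even for smooth $\Phi$ in Rein's class,
where the minimizers of one mass can form a continuum. The last section contains
the dynamical consequences, among them an energy minimizer which is unstable for
the Euler-Poisson system. Examples covered by Sections 2 and 3 are polytropes,
white dwarfs, fluids with phase transitions ($\Phi$ not convex), and fluids with
a maximal density ($\Phi=\infty$ beyond it).

\section{Concentration-compactness without convexity or growth conditions}

On $\dot H^1:=\{\phi\in L^6(\R^3)\mid\nabla\phi\in L^2\}$ we use the scalar product
$\langle\phi,\psi\rangle:=\frac1{8\pi}\int\nabla\phi\cdot\nabla\psi$ and its norm
$\|\cdot\|$. For $\rho\in L^{6/5}(\R^3)$ let $V_\rho:=\rho*|\cdot|^{-1}$, the
negative of the gravitational potential. Then
$2\langle V_\rho,\phi\rangle=\int\rho\phi$, and
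\begin{equation}\label{hls}
D(\rho)=\|V_\rho\|^2\leq C\|\rho\|_{6/5}^2\leq C\|\rho\|_1^{2/3}\int|\rho|^{4/3}.
\end{equation}
We write $T^a\rho:=\rho(\cdot+a)$ and $B_R:=\{|x|\leq R\}$. Positive constants
$C$ may depend on $\Phi$, the mass, and the minimizer under consideration.

\smallskip\noindent
{\bf Assumption on $\Phi$}: $\Phi:[0,\infty[\to[0,\infty]$ is lower
semicontinuous, $\Phi(0)=0$, and $\inf_{r>0}\Phi(r)/r=0$.

\smallskip\noindent
The sign of $\Phi$ and the last condition are only a normalization. If that
infimum is finite we subtract a linear function from $\Phi$, which changes $\Hr$
by a multiple of the mass. If it is $-\infty$, homogeneous balls show that $\Hr$
is unbounded below for every mass. For $M>0$ let
\[
\F_M:=\Big\{\rho\in L^1_+\cap L^{6/5}(\R^3)\ \Big|\ \int\Phi(\rho)<\infty,\
\int\rho=M\Big\},\qquad h_M:=\inf_{\F_M}\Hr .
\]
The substitution $\rho=\sigma(\cdot/M^{1/3})$ gives
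\begin{equation}\label{edef}
h_M=M\,e(M^{2/3}),\qquad
e(t):=\inf_{\sigma\in\F_1}\Big(\int\Phi(\sigma)-tD(\sigma)\Big).
\end{equation}
The function $e$ is concave, nonincreasing, and upper semicontinuous. With
$\inf\emptyset=\infty$ we define
\[
M_*:=\inf\{M\mid h_M<0\}\ \leq\ M^*:=\inf\{M\mid h_M=-\infty\}.
\]

\begin{theorem}\label{comp}
\begin{itemize}
\item[{\rm (a)}] Let $h_M>-\infty$, and let $(\rho_i)\subset\F_M$ be a minimizing
sequence. The sequence $(D(\rho_i))$ has a limit point in $]0,\infty[$ if and only
if there are a subsequence, shifts $a_i$, and a minimizer $\rho_0\in\F_M$ with
\begin{equation}\label{conv}
\|T^{a_i}\rho_i-\rho_0\|_1+\|\Phi(T^{a_i}\rho_i)-\Phi(\rho_0)\|_1
+\|V_{T^{a_i}\rho_i}-V_{\rho_0}\|\to0 .
\end{equation}
\item[{\rm (b)}] If $M_*<M<M^*$, this holds for every minimizing sequence. If
$M<M_*$ or $M>M^*$, there is no minimizer. If $M_*<M^*$ and $M\in\,]0,\infty[$
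is one of these two masses, then a minimizer exists if and only if $h_M>-\infty$
and the one-sided derivative of $e$ at $M^{2/3}$, taken from inside the interval,
is finite and nonzero.
\item[{\rm (c)}] $M_*=0$ if and only if $\inf_{r>0}\Phi(r)r^{-4/3}=0$, and
$M^*=\infty$ if and only if $\lim_{r\to\infty}\Phi(r)r^{-4/3}=\infty$.
\end{itemize}
\end{theorem}

\noindent{\bf Remark.} The two conditions in (c) are thus necessary and
sufficient for compactness at every mass. They hold in Rein's class, where
\eqref{conv} implies strong convergence in $L^{1+1/n}$.

\begin{lemma}\label{scal}
For $m,M>0$ and $\rho\in\F_m$,
\begin{equation}\label{S}
\Hr(\rho)\geq\frac mM\,h_M+\big((M/m)^{2/3}-1\big)D(\rho).
\end{equation}
The function $h$ is nonpositive and nonincreasing, and Theorem~\ref{comp}~(c)
holds. If $M^*>0$, then $r^{4/3}\leq C(\Phi(r)+r)$ for $r\geq0$.
\end{lemma}

\proof
With $b^3=M/m$, the function $\rho(\cdot/b)$ has mass $M$ and energy
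$b^3\int\Phi(\rho)-b^5D(\rho)$, which gives \eqref{S}. A homogeneous ball of
density $r$ and mass $M$ has energy
\[
Mr^{1/3}\big(\Phi(r)r^{-4/3}-C_0M^{2/3}\big)\leq M\Phi(r)/r
\]
with a universal constant $C_0>0$. Hence $h_M\leq0$, and $h$ is nonincreasing by
\eqref{S}. The same formula shows that $h_M<0$ if
$\inf\Phi(r)r^{-4/3}<C_0M^{2/3}$, and that $h_M=-\infty$ if
$\liminf_{r\to\infty}\Phi(r)r^{-4/3}<C_0M^{2/3}$. This gives the last assertion
and one direction of each equivalence in (c). The other directions follow from
\eqref{hls}.
\prfe

From now on let $M^*>0$. Then
\[
\Psi(u):=\Phi^*(u)=\sup_{r\geq0}\,(ur-\Phi(r))
\]
is finite and convex, and the supremum is attained. Let $g$ be the left
derivative of $\Psi$. Both functions vanish for $u\leq0$ and are positive for
$u>0$. Where $\Psi$ is differentiable, the maximizing $r$ equals $g(u)$. Taking
left limits and using lower semicontinuity and Lemma~\ref{scal}, we obtain for
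all $u$
\begin{equation}\label{young}
\Phi(g(u))=ug(u)-\Psi(u),\qquad g(u)\leq C(1+u_+^3).
\end{equation}

By a \emph{star} we mean a bounded, integrable, spherically symmetric,
nonincreasing density $\rho\neq0$ such that $\rho=g(u)$, $u=V_\rho-\lambda$, with
a \emph{multiplier} $\lambda>0$. If its mass is $M$, its support is the ball of
radius $R=M/\lambda$. With $r=|x|$ and $m(r):=\int_{B_r}\rho$ the function
$m(r)/r^3$ is nonincreasing, so that
\begin{equation}\label{kappa}
-u'(r)=\frac{m(r)}{r^2}\geq\kappa r\quad\text{for } r\leq2R,\qquad
u(r)\leq-\frac\lambda2\quad\text{for } r\geq2R,
\end{equation}
where $\kappa:=M/(2R)^3$. The next lemma explains why convexity is not needed.
As usual, $\Phi^{**}\leq\Phi$ is the lower semicontinuous convex envelope.

\begin{lemma}\label{star}
Let $h_M>-\infty$, and let $\rho\in L^1_+\cap L^{4/3}$ have mass $M$ and satisfy
$\int\Phi^{**}(\rho)-D(\rho)\leq h_M$. Then $\rho$ is a minimizer of $\Hr$ in
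$\F_M$, and it is a star up to a shift. In particular this applies to every
minimizer. Every star of mass $M$ satisfies
\begin{equation}\label{virial}
3\int\Psi(u)=D(\rho),\qquad \Hr(\rho)=\frac23D(\rho)-\lambda M .
\end{equation}
\end{lemma}

\proof
Let $\rho^*$ be the symmetric decreasing rearrangement of $\rho$. Its potential
$V:=V_{\rho^*}$ lies in $L^4\cap L^{12}$, decreases strictly in $r$, and satisfies
$V\leq M/r$. The level sets of $V$ are null sets, and $g$ is left continuous with
countably many jumps. Hence $\lambda\mapsto\int g(V-\lambda)$ is finite and
continuous on $]0,\infty[$, with limits $\int g(V)$ at zero and $0$ at infinity.
We can therefore choose $\lambda\geq0$ such that $\sigma:=g(V-\lambda)$ has mass
$m\in\,]0,M]$ and $\lambda(M-m)=0$. By \eqref{young}, $\sigma\in L^{4/3}$,
$\sigma\in\F_m$, and
\[
\Phi^{**}(\rho^*)\geq(V-\lambda)\rho^*-\Psi(V-\lambda)
=\Phi(\sigma)+(V-\lambda)(\rho^*-\sigma).
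\]
By Riesz's inequality $D(\rho)\leq D(\rho^*)$, with equality only if $\rho$ is a
shift of $\rho^*$, cf.\ \cite[Thms.~3.7, 3.9]{LL}. Since
$D(\sigma)=D(\rho^*)+\int V(\sigma-\rho^*)+D(\sigma-\rho^*)$, we find
\begin{align*}
h_M\geq\int\Phi^{**}(\rho)-D(\rho)&\geq\int\Phi^{**}(\rho^*)-D(\rho^*)\\
&\geq\Hr(\sigma)+D(\sigma-\rho^*)\geq h_M+D(\sigma-\rho^*).
\end{align*}
Thus $\rho^*=\sigma$ is a minimizer and $\rho$ is a shift of it. By \eqref{young},
$\sigma\in L^1\cap L^4$, so $V$ and then $\sigma$ are bounded.

We prove \eqref{virial} allowing $\lambda=0$. Integration of
$\Psi(u(r))=\int_r^\infty\rho(\tau)m(\tau)\tau^{-2}d\tau$ over $\R^3$ gives
$3\int\Psi(u)=\int\rho\,m/r\,dx=D(\rho)$. By \eqref{young},
$\int\Phi(\rho)=2D(\rho)-\lambda M-D(\rho)/3$, which is the second identity. For
a minimizer it yields $\lambda M=\frac23D(\rho)-h_M>0$.
\prfe

Given a minimizing star $\rho_0=g(u_0)$, $u_0=V_0-\lambda$, we define for
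$\rho\in\F_M$ and $\xi\in L^6+L^\infty$
\begin{align*}
d(\rho,\rho_0)&:=\int\big[\Phi(\rho)+\Psi(u_0)-u_0\rho\big]\,dx,\\
N(\xi)&:=\int\big[\Psi(u_0+\xi)-\Psi(u_0)-g(u_0)\xi\big]\,dx .
\end{align*}
Both integrands are nonnegative. By \eqref{young} and the definition of $\Psi$,
\begin{align}
\Hr(\rho)-h_M&=d(\rho,\rho_0)-\|V_\rho-V_0\|^2,\label{expand}\\
d(\rho,\rho_0)&\geq\int\xi\,(\rho-\rho_0)-N(\xi),\label{dual}
\end{align}
with equality in \eqref{dual} if $\rho=g(u_0+\xi)$. In terms of the Stieltjes
measure $dg$ on $[0,\infty[$ we have $\Psi(u)=\int(u-s)_+\,dg(s)$, and hence
\begin{equation}\label{layer}
N(\xi)=\iint\theta(u_0-s,\xi)\,dx\,dg(s),\qquad
\theta(y,z):=(y+z)_+-y_+-\one_{\{y>0\}}z .
\end{equation}
Here $0\leq\theta(y,z)\leq(|z|-|y|)_+$, $\int\theta(y,z)\,dy=z^2/2$, and $\theta$
is 1-Lipschitz in $z$. For $-\lambda<s<u_0(0)$ we define $r_s$ by $u_0(r_s)=s$.
In the coordinates $x=r_s\omega$, $\omega\in S^2$,
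\begin{equation}\label{jac}
dx=j(s)\,ds\,d\omega,\qquad j(s):=\frac{r_s^2}{|u_0'(r_s)|},\qquad
j(s)\leq\frac{r_s}\kappa\ \text{ if } r_s\leq2R .
\end{equation}

\begin{lemma}\label{pinsker}
$\|\rho-\rho_0\|_1^2\leq C\,d(\rho,\rho_0)$ for all $\rho\in\F_M$.
\end{lemma}

\proof
Let $\xi=\eps\operatorname{sign}(\rho-\rho_0)$ with $0\leq\eps\leq\lambda/2$. Only
$x\in B_{2R}$ and $s\leq u_0(0)+\lambda$ contribute to \eqref{layer}, so
$N(\xi)\leq C_1\eps^2$ by \eqref{jac}. We may assume $C_1\geq2M/\lambda$ and take
$\eps=\|\rho-\rho_0\|_1/(2C_1)$ in \eqref{dual}.
\prfe

\noindent{\bf Proof of Theorem~\ref{comp}.}
{\em Part (a).} If \eqref{conv} holds, then $D(\rho_i)\to D(\rho_0)>0$.
Conversely, let $D(\rho_i)$ converge to a positive number. Then
$\int\Phi(\rho_i)$ is bounded, and so is $\|\rho_i\|_{4/3}$. As in \cite{R1} we
split the kernel at $|x-y|=1/S$ and $|x-y|=S>1$. Young's inequality gives
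\[
2D(\rho_i)\leq CS^{-1/2}\|\rho_i\|_{4/3}^2+MS\sup_a\int_{a+B_S}\rho_i+M^2/S .
\]
Taking $S$ large we see that after shifts, and along a subsequence,
$\rho_i\rightharpoonup\rho_0$ in $L^{4/3}$ with $m:=\int\rho_0\in\,]0,M]$.

Let $S_i\to\infty$ so slowly that the mass of $\sigma_i:=\one_{B_{S_i}}\rho_i$
tends to $m$, and put $\tau_i:=\rho_i-\sigma_i$. Then $(\sigma_i)$ is tight and
converges weakly to $\rho_0$. For every $S$ the map $\rho\mapsto V_\rho$ is compact
from $L^{4/3}(B_S)$ to $\dot H^1$, by Rellich's theorem and duality. With
\eqref{hls} for the tails it follows that $V_{\sigma_i}\to V_{\rho_0}$ strongly.
Since $V_{\tau_i}\rightharpoonup0$, \eqref{S} implies
\[
\Hr(\rho_i)=\Hr(\sigma_i)+\Hr(\tau_i)+o(1)
\geq h_M+\big((M/m)^{2/3}-1\big)D(\rho_0)+o(1).
\]
Hence $m=M$, $\|\tau_i\|_1\to0$, and $V_{\rho_i}\to V_{\rho_0}$ strongly. As
$\int\Phi^{**}$ is weakly lower semicontinuous, Lemma~\ref{star} applies to
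$\rho_0$, which after one more shift is a minimizing star. By \eqref{expand},
$d(\rho_i,\rho_0)\to0$, so $\rho_i\to\rho_0$ in $L^1$ by Lemma~\ref{pinsker}.
Finally, $\Phi(\rho_i)-\Phi(\rho_0)$ is the sum of the integrand of
$d(\rho_i,\rho_0)$ and $u_0(\rho_i-\rho_0)$, and so it tends to zero in $L^1$.

{\em Part (b).} If $M_*<M<M^*$, then $D(\rho_i)\geq-\Hr(\rho_i)\to-h_M>0$.
Moreover, \eqref{S} gives for $M<M'<M^*$
\begin{equation}\label{coerc}
\Hr(\rho)\geq\frac M{M'}\,h_{M'}+\big((M'/M)^{2/3}-1\big)D(\rho),\qquad\rho\in\F_M,
\end{equation}
so $D(\rho_i)$ is bounded. If $M<M'<M_*$, the same inequality shows that
$\Hr>0=h_M$ on $\F_M$. If $M>M^*$, then $h_M=-\infty$.

Now let $t=M^{2/3}$. By \eqref{edef} every minimizer $\rho_0$ satisfies
\begin{equation}\label{slope}
e'(t+)\leq-M^{-5/3}D(\rho_0)\leq e'(t-).
\end{equation}
Since $e$ is concave, vanishes for $t\leq M_*^{2/3}$, and by \eqref{slope} has
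negative slopes inside the interval, the condition at the endpoints is necessary.
For the converse let $t_i\to t$ strictly monotonically from inside the interval,
and let $\sigma_i\in\F_1$ attain $e(t_i)$. By concavity, $-D(\sigma_i)$ converges
to the corresponding one-sided derivative. If this is finite and nonzero, then
$(\sigma_i)$ is minimizing for $e(t)$, and (a) provides a minimizer for which the
corresponding inequality in \eqref{slope} is an equality.

Part (c) was proved in Lemma~\ref{scal}.
\prfe

\section{Uniqueness and the rate of convergence}

Let $\M_M$ be the set of minimizers in $\F_M$ which are centered at the origin.

\begin{theorem}\label{rate}
Let $\Phi$ be as in Section~2, and let $M_*<M<M^*$.
\begin{itemize}
\item[{\rm (a)}] Different elements of $\M_M$ have different radii. The minimizer
is unique up to shifts if and only if $h$ is differentiable at $M$. This is the
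case for all but countably many $M$, and then \eqref{conv} holds without passing
to a subsequence.
\item[{\rm (b)}] For almost every $M$ there is $C>0$ such that, with
$\M_M=\{\rho_0\}$, every $\rho\in\F_M$ satisfies
\begin{equation}\label{quant}
\inf_{a\in\R^3}\Big[\|T^a\rho-\rho_0\|_1^2+\|V_{T^a\rho}-V_0\|^2
+d(T^a\rho,\rho_0)\Big]\leq C\,\big(\Hr(\rho)-h_M\big).
\end{equation}
\item[{\rm (c)}] More precisely, let $\rho_0\in\M_M$, and let $g$ be continuous at
$u_0(0)$. This excludes at most countably many masses, and none if $\Phi$ is
strictly convex. Then \eqref{quant} holds if and only if for some $p\in\R$ and $C>0$,
\begin{equation}\label{parab}
h_{M+s}\geq h_M+ps-Cs^2\quad\text{for all small } |s| .
\end{equation}
\end{itemize}
\end{theorem}

\noindent{\bf Remark.} The exponent 2 in \eqref{quant} is optimal. Indeed, the
energy of $\rho_0(e^\eps x_1,e^{-\eps}x_2,x_3)$ is smooth in $\eps$ and hence
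equals $h_M+O(\eps^2)$, while the centered second moments show that its $L^1$
distance to the shifts of $\rho_0$ is at least $|\eps|/C$. If $h_M$ is a negative
multiple of a power of $M$, then (c) gives \eqref{quant} for every mass. This
applies to $\Phi(r)=r^{1+1/n}$, $0<n<3$. It also applies to $\Phi=0$ on $[0,1]$,
$\Phi=\infty$ elsewhere, where we recover the stability of the ball for the
Coulomb energy \cite{BC}.

\begin{lemma}\label{ode}
A star is determined by its mass and radius. It is also determined by its
central value $u(0)$.
\end{lemma}

\proof
With the level $s=u$ as independent variable,
\begin{equation}\label{level}
\frac{dr}{ds}=-\frac{r^2}m,\qquad\frac{dm}{ds}=-\frac{4\pi r^4g(s)}m .
\end{equation}
The right hand side is locally Lipschitz in $(r,m)\in\,]0,\infty[^2$, locally
uniformly in $s$. Hence two stars coincide if they have the same $(r,m)$ at one
level. The level $s=0$ gives the first assertion.

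Two stars with the same central value $c$ both satisfy
$u(r)=c-4\pi\int_0^r\tau(1-\tau/r)g(u(\tau))\,d\tau$. For small $r_0$ let
$\delta:=\max_{[0,r_0]}|u_1-u_2|$ and $I:=[\min(u_1(r_0),u_2(r_0)),c[$. By
\eqref{kappa} for $u_1$,
\[
\delta\leq4\pi\int_I\int_{\{\tau\leq r_0,\ |u_1(\tau)-s|\leq\delta\}}
\tau\,d\tau\,dg(s)\leq\frac{8\pi}\kappa\,\delta\int_Idg .
\]
The last integral tends to zero with $r_0$. Thus $\delta=0$ for small $r_0$, and
the stars coincide.
\prfe

For \eqref{quant} we use the compactness scheme of Bianchi and Egnell \cite{BE}.
The passage to a functional of the potential follows \cite{LMR,LWZ}; in
particular, the subtraction of the mean below is taken from \cite{LWZ}. The new
difficulty is that $g$ is merely monotone. Fix $\rho_0\in\M_M$, and assume that
$g$ is continuous at $c:=u_0(0)$. The role of $g'(u_0)\,dx$ is played by the
finite, nonzero measure $\nu$ given by
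\[
\int\phi\,d\nu:=\int_{[0,c[}j(s)\int_{S^2}\phi(r_s\omega)\,d\omega\,dg(s).
\]
Since $\rho_0=\int_{[0,c[}\one_{B_{r_s}}dg(s)$ a.e., we have
$\nabla\rho_0=(\nabla u_0)\,\nu$. The Cauchy-Schwarz inequality along rays gives
\begin{equation}\label{trace}
r\int_{S^2}\sup_{\tau\geq r}|\phi(\tau\omega)|^2\,d\omega\leq8\pi\|\phi\|^2,
\qquad\phi\in\dot H^1 .
\end{equation}
With \eqref{jac} this implies $\int\phi^2d\nu\leq C\|\phi\|^2$.

\begin{lemma}\label{second}
If $\phi_i\rightharpoonup\phi$ in $\dot H^1$, $\beta_i\to\beta$ in $\R$, and
$0<\eps_i\to0$, then
\[
\eps_i^{-2}N\big(\eps_i(\phi_i-\beta_i)\big)\to\frac12\int(\phi-\beta)^2\,d\nu .
\]
\end{lemma}

\proof
Let $\xi_i:=\phi_i-\beta_i$ and
$N_i(s):=\eps_i^{-2}\int\theta(u_0-s,\eps_i\xi_i)\,dx$. By \eqref{layer} we have to
pass to the limit in $\int N_i\,dg$.

Where $|u_0-s|\geq\gamma\geq2\eps_i|\beta_i|$, we have
$\theta\leq(\eps_i|\phi_i|-\gamma/2)_+\leq C\gamma^{-5}\eps_i^6\phi_i^6$. Such a
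region contributes at most $C\gamma^{-5}\eps_i^4$ to $N_i(s)$. In view of the
cubic bound on $g$, this disposes of $s\geq c+1$. It also shows that
$N_i(s)\to0$ for $s>c$, and that the region $|x|\geq2R$ is negligible, uniformly
in $s\geq0$.

Next we bound $N_i$ uniformly on $[0,c+1]$. Put $r_s:=0$ for $s\geq c$. On $B_{2R}$,
outside the shell $r_s/2<r<2r_s$, \eqref{kappa} gives $|u_0-s|\geq3\kappa r^2/8$.
Since $\theta(y,z)\leq z^2/(4|y|)$, this region contributes at most
$C\int_{B_{2R}}\xi_i^2/r^2\,dx$, which is bounded by Hardy's inequality. By
\eqref{jac} the shell contributes at most
\[
\frac{2r_s}\kappa\int_{S^2}\sup_{r\geq r_s/2}|\xi_i(r\omega)|^2\,d\omega,
\]
which is bounded by \eqref{trace}.

Finally, fix $s\in[0,c[$. For any small $\delta>0$ only the shell $|r-r_s|<\delta$
matters in the limit. Let $G_i(\omega)$ be the $H^1$ norm of
$r\mapsto\xi_i(r\omega)$ on $[r_s/2,2r_s]$; the sequence $(G_i)$ is bounded in
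$L^2(S^2)$. In the shell, $|\xi_i|\leq C_sG_i$ and
$|\xi_i(r\omega)-\xi_i(r_s\omega)|\leq\delta^{1/2}G_i$. If we replace
$\xi_i(r\omega)$ by $\xi_i(r_s\omega)$, then $\theta$ changes by at most
$\eps_i\delta^{1/2}G_i$, and only where $|u_0-s|\leq C_s\eps_iG_i$. Hence $N_i(s)$
changes by at most $C_s\delta^{1/2}$. After this replacement the substitution
$u_0=s+\eps_iy$ leads to
\[
\int_{S^2}\int\theta\big(y,\xi_i(r_s\omega)\big)\,j(s+\eps_iy)\,dy\,d\omega,
\]
where the $y$-intervals exhaust $\R$. The traces converge strongly in $L^2(S^2)$
and $j$ is continuous, so this tends to
$\frac12j(s)\int_{S^2}(\phi(r_s\omega)-\beta)^2d\omega$. As $\delta$ is arbitrary,
this is the limit of $N_i(s)$. Since $dg$ has no atom at $c$, dominated
convergence completes the proof.
\prfe

\begin{lemma}\label{kernel}
The quadratic form
$q(\phi):=\|\phi\|^2-\frac12\min_{\beta\in\R}\int(\phi-\beta)^2d\nu$ is positive
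for every $\phi\in\dot H^1\setminus\{0\}$ which is orthogonal to $V_0$ and to
$\partial_kV_0$, $k=1,2,3$.
\end{lemma}

\proof
Write $\nu=\nu_r\otimes d\omega$. The form splits according to spherical
harmonics, and the optimal $\beta$, the $\nu$-mean of $\phi$, only affects the
radial part.

The function $p:=-u_0'>0$ satisfies $-(r^2p')'+2p=4\pi p\,\nu_r$. For a normalized
spherical harmonic $Y_l$ of degree $l\geq1$ and $f\in C_c^\infty(]0,\infty[)$ we
test this equation with $f^2/p$ and obtain
\[
8\pi\,q(fY_l)=\int_0^\infty\Big(r^2p^2\big((f/p)'\big)^2+(l(l+1)-2)f^2\Big)\,dr .
\]
By density and Fatou's lemma the inequality ``$\geq$'' holds whenever
$fY_l\in\dot H^1$. On the nonradial sectors $q$ is therefore nonnegative and
vanishes only on the span of the $\partial_kV_0$.

Let $\phi\in C_c^\infty$ be radial. For small $\eps>0$ the function
$u_0+\eps\phi$ decreases strictly on $B_{2R}$, by \eqref{kappa}. Hence the mass of
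$\sigma:=g(u_0+\eps(\phi-\beta))$ is continuous in $\beta\in[\min\phi,\max\phi]$,
and it equals $M$ for some $\beta_\eps$ in this interval. For this choice,
\eqref{expand} and equality in \eqref{dual} give
\begin{align*}
0&\leq2\eps\langle\phi,V_\sigma-V_0\rangle-\|V_\sigma-V_0\|^2
-N(\eps(\phi-\beta_\eps))\\
&\leq\eps^2\|\phi\|^2-N(\eps(\phi-\beta_\eps)).
\end{align*}
By Lemma~\ref{second} and density, $q\geq0$ on radial functions.

If $\phi$ is radial and $q(\phi)=0$, it follows that
$-\Delta\phi=4\pi(\phi-\beta)\nu$, where $\beta$ is the $\nu$-mean. The function
$z:=x\cdot\nabla V_0\in\dot H^1$ satisfies $-\Delta z=4\pi(2\rho_0+z\nu)$, and
$z\nu=x\cdot\nabla\rho_0$ has integral $-3M$. Testing each of the two equations
with the solution of the other gives $2\int\rho_0\phi=3M\beta$. If $\phi$ is
orthogonal to $V_0$, then $\beta=0$. Thus $\phi$ is the potential of the radial
measure $\phi\nu$, which has total mass zero, that is,
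\[
\phi(r)=4\pi\int_{]r,R]}\Big(\frac1\tau-\frac1r\Big)\phi(\tau)\,d\nu_r(\tau).
\]
So $\phi=0$ on $[R,\infty[$. If $\phi=0$ on $[r_1,\infty[$ with $r_1>0$, this
equation bounds $\max_{[r_1-\delta,r_1]}|\phi|$ by $O(\delta)$ times itself.
Hence $\phi=0$ everywhere.
\prfe

\noindent{\bf Proof of Theorem~\ref{rate}.}
{\em Part (a).} By Lemma~\ref{ode} an element of $\M_M$ is determined by
$R=M/\lambda$, and so, by \eqref{virial}, by the value of $D$. If $e$ is
differentiable at $t=M^{2/3}$, this value is fixed by \eqref{slope}, and we note
that then $dh/dM=-\lambda$. Otherwise the argument following \eqref{slope}, applied
from both sides of $t$, yields two minimizers with different values of $D$. A
concave function is differentiable outside a countable set.

{\em Part (c).} The function $g$ has countably many jumps, and none if $\Phi$ is
strictly convex. By Lemma~\ref{ode} each jump is the central value of at most one
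star. Next,
$Me((1+s)t)=\inf_{\F_M}(\Hr-sD)\leq h_M-sD(\rho_0)$. Hence \eqref{parab} is
equivalent to
\begin{equation}\label{parab2}
\Hr(\rho)-h_M\geq s\big(D(\rho)-D(\rho_0)\big)-Cs^2,\qquad
\rho\in\F_M,\ |s|\text{ small},
\end{equation}
and it implies that $h$ is differentiable at $M$. Let
$\eps(\rho):=\inf_a\|V_{T^a\rho}-V_0\|$. Since
$|D(\rho)-D(\rho_0)|\leq2\|V_0\|\eps(\rho)+\eps(\rho)^2$, \eqref{quant} implies
\eqref{parab2}.

Conversely, assume \eqref{parab2}. By \eqref{expand} and Lemma~\ref{pinsker} it
suffices to bound $\eps(\rho)^2$ by the excess energy. Suppose that
$\Hr(\rho_i)-h_M<\eps_i^2/i$ with $\eps_i:=\eps(\rho_i)$. As
$\eps_i^2\leq2D(\rho_i)+2D(\rho_0)$, \eqref{coerc} shows that $D(\rho_i)$ is
bounded. So $(\rho_i)$ is minimizing, and $\eps_i\to0$ by (a). Once
$\eps_i<\|V_0\|$ the infimum over $a$ is attained, say at $a=0$. Then
$\phi_i:=(V_{\rho_i}-V_0)/\eps_i$ has norm one and is orthogonal to the
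$\partial_kV_0$. Along a subsequence $\phi_i\rightharpoonup\phi$. Taking
$s=\tau\eps_i$ in \eqref{parab2} we obtain
$0\geq2\tau\langle V_0,\phi\rangle-C\tau^2$ for all $\tau\in\R$, so $\phi$ is also
orthogonal to $V_0$. Let $\beta$ be the $\nu$-mean of $\phi$. We use \eqref{expand}
and \eqref{dual} with $\xi=\eps_i(\phi_i-\beta)$. By Lemma~\ref{second},
\[
\frac1i>1-\eps_i^{-2}N\big(\eps_i(\phi_i-\beta)\big)\to1-\frac12\int(\phi-\beta)^2d\nu .
\]
Thus $\phi\neq0$ and $q(\phi)\leq0$, contradicting Lemma~\ref{kernel}.

{\em Part (b).} The concave function $e$ has a second order Taylor expansion at
almost every point. Hence \eqref{parab} holds for almost every $M$, and (c) applies.
\prfe

\section{Minimizers which are not isolated}

We call $\Phi$ \emph{regular} if it belongs to Rein's class, is $C^\infty$ with
$\Phi''>0$ on $]0,\infty[$, and arises through \eqref{red} from a function $Q$ as
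in \cite{R1}. The latter means that $Q\in C^1([0,\infty[)$ is strictly convex and
superlinear with $Q(0)=Q'(0)=0$. By the reduction theorem of \cite{R1}, the
minimizers of $\Hr$ and of $\Hc$ are then in one-to-one correspondence.

\begin{theorem}\label{counter}
\begin{itemize}
\item[{\rm (a)}] For every nonempty compact set $A\subset\R$ there are a regular
$\Phi$ and a mass $M$ such that $\M_M\subset L^1(\R^3)$ is homeomorphic to $A$.
\item[{\rm (b)}] There is a regular $\Phi$ such that $\M_M$ is an arc for
infinitely many $M$ in a compact subinterval of $]0,\infty[$.
\item[{\rm (c)}] There is a regular $\Phi$ such that for uncountably many $M$ the
minimizer is unique up to shifts, but \eqref{quant} fails.
\end{itemize}
\end{theorem}

We prescribe the mass of the stars as a function of their multiplier and solve
for $g$. The idea of recovering an equation of state from its mass-radius curve,
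by integrating inward through the part already known, is due to Lindblom
\cite{Li}. Here we need an existence theorem for this inverse problem. We obtain
it near a model for which the mass is constant along a family of stars.

In this section $g$ is $C^1$, and stars are the solutions of
\begin{equation}\label{emden}
u''+\frac2r\,u'=-4\pi g(u),\qquad u(0)=c>0,\quad u'(0)=0,
\end{equation}
which have a zero. Fix $\bar g\in C^2(\R)$ with $\bar g=0$ on $]-\infty,0]$, such
that $\bar g'''$ is smooth and nonincreasing on $]0,\infty[$, equals $6$ precisely
on $]0,1]$, and equals $u^{-1/2}$ for large $u$. Then $\bar g(u)/u^3$ is
nonincreasing, equals $1$ precisely on $]0,1]$, and $\bar g(u)=O(u^{5/2})$ at
infinity. Quantities belonging to $\bar g$ carry a bar.

\begin{lemma}\label{reference}
For $\bar g$ every $c>0$ yields a star. For $c\leq1$ its mass is a constant $M_0$
and its multiplier is proportional to $c$. For $c>1$ its mass exceeds $M_0$.
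\end{lemma}

\proof
A solution without a zero would satisfy $u\geq m/r$. This gives
$m'\geq m^3/(Cr)$, so $m$ would blow up at a finite radius.

The function $u_+^3$ belongs to $\Phi_0(r)=\frac34r^{4/3}$, with energy $\Hr_0$.
Let $M_0\in\,]0,\infty[$ be the corresponding mass $M_*$, so that
$M_0^{2/3}=\inf_{\F_1}\int\Phi_0(\sigma)/D(\sigma)$. Mass preserving dilations
leave this quotient unchanged. Hence there is a minimizing sequence of mass $M_0$
with $D=1$, and by Theorem~\ref{comp}~(a) there is a star of mass $M_0$. All stars
for $u_+^3$ are related by $u\mapsto cu(c\,\cdot)$, which preserves the mass and
multiplies $\lambda$ by $c$. This settles the case $c\leq1$.

The properties of $\bar g/u^3$ give $u\bar g\leq4\bar\Psi$, and
$\bar\Phi\geq\Phi_0$ with strict inequality on $]1,\infty[$. For a star with $c>1$,
\eqref{young} and \eqref{virial} therefore yield
\[
\Hr_0(\rho)<\bar\Hr(\rho)=\int\big(u\bar g(u)-4\bar\Psi(u)\big)\,dx\leq0 .
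\]
Hence its mass exceeds $M_0$.
\prfe

Near the center, the solution of \eqref{emden} is a smooth function of $y=r^2$ and
$c$, provided $g$ is smooth near $c$. For small $y$ we can use $(y,u)$ as
coordinates instead of $(y,c)$ and write $m=r^3\mu(y,u)$. Then \eqref{emden} becomes
\begin{equation}\label{char}
\frac{du}{dy}=-\frac12\mu(y,u),\qquad\mu(0,u)=\frac{4\pi}3g(u),
\end{equation}
together with $3\mu+2y\,\partial_y\mu-y\mu\,\partial_u\mu=3\mu(0,u)$, that is,
\begin{equation}\label{pde}
\mu\,\partial_u\mu=L\mu,\qquad Lw(y):=2w'(y)+3\,\frac{w(y)-w(0)}y .
\end{equation}
This is an evolution equation in $u$ which does not contain $g$. Conversely, given
a positive solution of \eqref{pde}, the relations \eqref{char} define $g$ and
solutions of \eqref{emden}.

\begin{lemma}\label{wellposed}
Let $\bar\mu$ be a smooth positive solution of \eqref{pde} on $[0,Y]\times[b,2]$.
If $w_0\in C^\infty([0,Y])$ vanishes near $Y$ and is small in $C^6$, then
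\eqref{pde} has a smooth positive solution $\mu$ on $[0,Y/2]\times[b,2]$ with
$\mu(\cdot,b)=\bar\mu(\cdot,b)+w_0$. Moreover, $\mu\to\bar\mu$ in $C^\infty$ as
$w_0\to0$ in $C^\infty$.
\end{lemma}

\proof
Let $\chi\geq0$ be smooth, equal to $1$ on $[0,Y/2]$ and to $0$ near $Y$. For
$w=\mu-\bar\mu$ it suffices to solve
\[
\partial_uw=F(u,w):=\alpha\,(Lw-w\,\partial_u\bar\mu),\qquad
\alpha:=\frac\chi{\bar\mu+w},
\]
on $[0,Y]$. Put $|w|_k:=\|y^2w^{(k)}\|_{L^2(0,Y)}$ and
$\delta:=\frac12\min\bar\mu$.

{\em The energy estimate.} Let $k\geq6$, and let $w\in C^{k+1}([0,Y])$ vanish near
$Y$ with $\|w\|_{C^3}\leq\delta$. We claim that
\begin{equation}\label{energy}
\int_0^Yy^4w^{(k)}\,\partial_y^kF(u,w)\,dy\leq C_k|w|_k^2,\qquad
|F(u,w)|_{k-1}\leq C_k|w|_k .
\end{equation}
By Hardy's inequality, $|w|_k$ controls $|w|_j$ for $j\leq k$, the norm of
$H^{k-2}$, and hence that of $C^{k-3}$. For $\tilde w:=\int_0^yLw$ we have
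\[
\tilde w^{(j)}(y)=2w^{(j)}(y)+3\int_0^1s^{j-1}w^{(j)}(sy)\,ds,\qquad j\geq1 .
\]
By Minkowski's inequality the map $w\mapsto\tilde w$ is bounded in $C^j$, in $H^j$,
and for $j\geq3$ with respect to $|\cdot|_j$.

Both $\partial_y^{k-1}F$ and $\partial_y^kF-\alpha\,\partial_y^kLw$ are sums of
products of one or more derivatives of $w$ and $\tilde w$, with bounded
coefficients. Each factor has order at most $k$, and the total order is at most
$k+1$. Factors of order at most $3$ are bounded. If at most one factor has higher
order, the product is bounded by $C_k|w|_k$ in $L^2(y^4dy)$. Otherwise the
remaining factors are derivatives of $w'''$ and $\tilde w'''$ of total order at most
$k-5$. Then we use Moser's inequality \cite[Ch.~13, \S3]{T},
\[
\Big\|\prod_{l=1}^pf_l^{(j_l)}\Big\|_2\leq
C\max_l\|f_l\|_\infty^{p-1}\,\max_l\|f_l\|_{H^s},\qquad\sum_lj_l\leq s,
\]
with $s=k-5$, and get the same bound.

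It remains to consider the top order term. With $v:=w^{(k)}$ and
$W(y):=\int_0^ys^{k-1}v(s)\,ds$ we have
$\partial_y^kLw=2v'+3v/y-3ky^{-k-1}W$. Integration by parts gives
\begin{align*}
\int y^4\alpha v\,\partial_y^kLw
&=-\int(y^3\alpha+y^4\alpha')\,v^2+\frac{3k}2\int(\alpha y^{4-2k})'\,W^2\\
&\leq C_k\|\alpha'\|_\infty\big(|w|_k^2+\|y^{2-k}W\|_2^2\big).
\end{align*}
Minkowski's inequality yields $\|y^{2-k}W\|_2\leq C_k|w|_k$, and \eqref{energy}
follows.

{\em Existence.} Fix $K\geq10$. Choose $\psi_l\in C_c^\infty(]0,Y[)$ which are
orthonormal in $L^2(y^4dy)$ and whose span is dense in $H^1_0$. Let $w_i(u)$
vanish near $Y$, with $w_i^{(K)}\in\operatorname{span}(\psi_1,\dots,\psi_i)$, and
solve the ordinary differential equations
\[
\int y^4\psi_l\,\partial_y^K\big(\partial_uw_i-F(u,w_i)\big)\,dy=0,\qquad l\leq i,
\]
with the projection of $w_0$ as initial value. Let $u_i$ be the first time at which
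$\|w_i\|_{C^3}=\delta$, or $u_i=2$ if there is none, and keep $w_i$ constant after
$u_i$. By \eqref{energy}, $|w_i|_K$ is bounded, and each coefficient of $w_i$ is
Lipschitz in $u$, uniformly in $i$. Along a subsequence $u_i\to u_*$ and
$w_i\to w$, weakly with respect to $|\cdot|_K$ and hence in $C^{K-3}$, uniformly
in $u$.

For $u\leq u_*$ the function $Z:=w(u)-w_0-\int_b^uF(s,w(s))\,ds$ satisfies
$|Z|_{K-1}<\infty$ and $\int(y^4\psi_l)'Z^{(K-1)}=0$ for all $l$. Hence
$Z^{(K)}=0$. Its derivatives of order less than $K$ vanish at $Y$, so $Z=0$. Thus
$w$ is a solution which vanishes near $Y$, and \eqref{energy} applied to $w$ gives
\[
|w(u)|_k\leq e^{C_k(u-b)}|w_0|_k,\qquad6\leq k\leq K-4,\quad u\leq u_* .
\]
If $|w_0|_6$ is small, independently of $K$, then $\|w\|_{C^3}\leq\delta/2$, and
therefore $u_*=2$. The bounds do not depend on $K$. Letting $K\to\infty$ along a
subsequence we obtain a solution which satisfies them for all $k\geq6$.
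Derivatives with respect to $u$ are controlled through the equation.
\prfe

\begin{lemma}\label{inverse}
There are $0<\lambda_1<\lambda_2$ with the following property. Let
$\zeta\in C^\infty(\R)$ equal $0$ on $]-\infty,\lambda_1]$ and $1$ on
$[\lambda_2,\infty[$. Then there are $\eta>0$, a regular $\Phi$, and stars
$\rho_\lambda$, $\lambda\in[\lambda_1,\lambda_2]$, with multiplier $\lambda$ and
mass $M_0+\eta\zeta(\lambda)$, whose central values depend smoothly on $\lambda$.
Every star with mass in $[M_0+\eta/4,M_0+3\eta/4]$ is among them. The function
$g$ equals $u^n$ for small $u>0$, with some $2<n<3$, and equals $\bar g$ for
$u\geq2$.
\end{lemma}

\proof
{\em The reference curve.} Let $\bar\mu$ and $\mu_n$ be the solutions of
\eqref{pde} which belong to $\bar g$ and to $u_+^n$, with $n$ close to $3$. We
choose $Y$ so small that they are defined on $[0,Y]\times[1/2,2]$ and
$Y\max\bar\mu<1$. Given $b\in\,]1/2,1[$, let $\bar c(y)$ be the central value of the
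star for $\bar g$ which reaches the level $b$ at $r^2=y$. Then $\bar c(0)=b$ and
$\bar c\,'>0$. By \eqref{char} we can fix $b$ so close to $1$ that
$\bar c(Y/4)>1$. Define $y_0$ by $\bar c(5y_0)=1$.

Solving \eqref{level} with $g(s)=s^n$ from $s=b$ to $s=0$ defines a map
$\Theta_n:(y,\mu)\mapsto(\lambda,M)$. It is a diffeomorphism between open sets,
and $\Theta_n^{\pm1}\to\Theta_3^{\pm1}$ locally in $C^\infty$ as $n\to3$. Put
\[
(\bar\lambda(y),\bar M(y)):=\Theta_3(y,\bar\mu(y,b)),\qquad0<y\leq Y .
\]
By Lemma~\ref{reference}, $\bar M=M_0$ and $\bar\lambda'>0$ for $y\leq5y_0$, while
$\bar M>M_0$ for $y>5y_0$. We set $\lambda_1:=\bar\lambda(4y_0)$ and
$\lambda_2:=\bar\lambda(5y_0)$.

{\em Construction of $g$.} Let $n<3$ and $\eta>0$; limits now refer to
$(n,\eta)\to(3,0)$. Consider the smooth curve
\[
\Gamma(y):=\Big(\bar\lambda(y),\ \bar M(y)
+\eta\,\zeta\big(\bar\lambda(\min(y,5y_0))\big)\Big),\qquad y_0\leq y\leq Y .
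\]
The curve $\Theta_n^{-1}\circ\Gamma$ converges in $C^\infty$ to
$y\mapsto(y,\bar\mu(y,b))$. Over $[2y_0,Y/2]$ it is therefore the graph of a
function $\hat\mu$, and $\hat\mu\to\bar\mu(\cdot,b)$. With fixed cut-off functions
we glue together initial data which equal
\[
\mu_n(\cdot,b)\text{ on }[0,2y_0],\qquad\hat\mu\text{ on }[3y_0,Y/4],\qquad
\bar\mu(\cdot,b)\text{ on }[Y/2,Y].
\]
They converge to $\bar\mu(\cdot,b)$ in $C^\infty$, because
$\mu_3(\cdot,b)=\bar\mu(\cdot,b)$ on $[0,5y_0]$. Let $\mu$ be the solution from
Lemma~\ref{wellposed}. Take a smooth $\chi_1$ with $\chi_1=1$ for $u\leq3/2$ and
$\chi_1=0$ for $u\geq7/4$, and define
\[
g(u):=u_+^n\ \ (u\leq b),\qquad
g(u):=\bar g(u)+\frac3{4\pi}\chi_1(u)\,(\mu-\bar\mu)(0,u)\ \ (u\geq b).
\]
Equation \eqref{pde} determines all $u$-derivatives of $\mu$ at $(0,b)$ from the
data near $y=0$, so they agree with those of $\mu_n$. Hence $g$ is smooth on
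$]0,\infty[$. Moreover, $g\to\bar g$ uniformly, and near the limit $g'''>0$ on
$]0,\infty[$.

The function $\Phi(r):=\int_0^rg^{-1}$ then lies in Rein's class and has
$\Phi''>0$. The function
\[
\varphi(E):=\frac1{\sqrt2\,\pi^2}\int_0^\infty(E-s)_+^{1/2}\,g'''(s)\,ds
\]
is an increasing homeomorphism of $[0,\infty[$ and vanishes for $E\leq0$. Since
$\int_s^u(E-s)^{1/2}(u-E)^{1/2}dE=\frac\pi8(u-s)^2$, we have
$\int\varphi(u-|v|^2/2)\,dv=g(u)$. Thus \eqref{red} holds with
$Q(f):=\int_0^f\varphi^{-1}$, and $\Phi$ is regular.

{\em The stars for $g$.} For $y\leq Y/4$ we follow the solution of \eqref{char}
through $(y,b)$ back to $y=0$. It stays below the level $3/2$ and arrives at a value
$c(y)$, which is smooth and strictly increasing in $y$, with $c(0)=b$ and
$c\to\bar c$. Hence the star with central value $c(y)$ has
$(\lambda,M)=\Theta_n(y,\mu(y,b))$. We distinguish four ranges of central values.

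(i) If $c\leq c(2y_0)$, the mass is that of a star for $u_+^n$ with a central value
$c'\leq1$. By scaling it equals $M_n(c')^{(3-n)/2}\leq M_n$, where $M_n\to M_0$ as
$n\to3$.

(ii) If $c=c(y)$ with $2y_0\leq y\leq3y_0$, the data do not depend on $\eta$, and
the mass tends to $M_0$ uniformly as $n\to3$.

(iii) If $c=c(y)$ with $3y_0\leq y\leq Y/4$, then $(\lambda,M)$ runs once through
an arc of $\Gamma$ which contains $\Gamma([4y_0,5y_0])$. This piece gives the stars
$\rho_\lambda$. On the rest of the arc the mass is $M_0$ or at least $M_0+\eta$.

(iv) If $c\geq c(Y/4)$, then $c\geq c_1$ for a fixed $c_1>1$. Every star satisfies
$c\leq V_\rho(0)\leq Cg(c)^{1/3}M^{2/3}$. So there is a fixed $c_2$ such that
$M\geq M_0+1$ for $c\geq c_2$. On $[c_1,c_2]$ the masses converge uniformly to
those for $\bar g$, by continuous dependence in \eqref{emden}. By
Lemma~\ref{reference} there is a fixed $\gamma>0$ such that $M\geq M_0+\gamma$ in
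this whole range.

We fix $\eta<\gamma$ small. Then we take $n$ so close to $3$ that the masses in (i)
and (ii) are less than $M_0+\eta/4$.
\prfe

\noindent{\bf Proof of Theorem~\ref{counter}.}
Along the family of Lemma~\ref{inverse},
\begin{equation}\label{firstlaw}
\frac d{d\lambda}\Hr(\rho_\lambda)
=\int\big(\Phi'(\rho_\lambda)-V_{\rho_\lambda}\big)\,\partial_\lambda\rho_\lambda
=-\lambda\,\eta\,\zeta'(\lambda).
\end{equation}
Let $M=M_0+\eta z$ with $1/4\leq z\leq3/4$. Minimizers exist and are stars, so
$\M_M$ consists of those $\rho_\lambda$ with $\zeta(\lambda)=z$ which have least
energy. The map $\lambda\mapsto\rho_\lambda\in L^1$ is continuous and injective.

For (a) we may assume $A\subset\,]\lambda_1,\lambda_2[$. Choose a smooth $G\geq0$
with zero set $A$, such that $G'=-1/2$ on $]-\infty,\lambda_1]$ and $G'=1/2$ on
$[\lambda_2,\infty[$. Let $\zeta:=1/2+G'$. By \eqref{firstlaw},
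$\Hr(\rho_\lambda)=\text{const}+\eta\,(G-\lambda G')$. The stars of mass
$M_0+\eta/2$ correspond to the critical points of $G$, and those of least energy
correspond to $A$.

For (b) we take $\zeta$ nondecreasing and constant on infinitely many intervals,
with different values in $[1/4,3/4]$. By \eqref{firstlaw} the energy is constant
on each of them.

For (c) we take $\zeta$ strictly increasing on $[\lambda_1,\lambda_2]$, with
$\zeta'=0$ on a Cantor set where $1/4<\zeta<3/4$. For $1/4<z<3/4$ the minimizer is
unique, and $dh/dM=-\lambda(M)$. At the masses which correspond to the Cantor set,
$\lambda(M)$ has derivative $+\infty$, so \eqref{parab} fails there.
\prfe

\section{Applications: stability and instability}

We first return to the Vlasov-Poisson system. Let $Q$ be as in \cite{R1}, let
$\Phi$ be its reduction, and let $M$ be a mass for which \eqref{quant} holds. Put
$w:=u_0(x)-|v|^2/2$ and $f_0:=(Q^*)'(w)$. For $f\geq0$ of mass $M$ for which all
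terms of $\Hc$ are finite, $\Hc(f)\geq\Hr(\rho_f)$ by \cite{R1}, and \eqref{red}
gives
\[
\iint\big[Q(f)+Q^*(w)-wf\big]\,dv\,dx=\Hc(f)-\Hr(\rho_f)+d(\rho_f,\rho_0).
\]
For $s\geq0$ and $\eps\leq\lambda/2$ the set $\{|w-s|<\eps\}\subset\R^6$ has measure
at most $C\eps$. The proof of Lemma~\ref{pinsker} therefore shows that the left
hand side controls $\|f-f_0\|_1^2$. Consequently,
\[
\inf_{a\in\R^3}\Big[\|T^af-f_0\|_1^2+\|V_{T^a\rho_f}-V_0\|^2\Big]
\leq C\,\big(\Hc(f)-\Hc(f_0)\big),
\]
where $T^a$ shifts $x$. The right hand side is conserved along classical solutions,
so this is a stability estimate for all times and for perturbations of any size.

For the Euler-Poisson system
\[
\partial_t\rho+\dv(\rho v)=0,\qquad
\partial_t(\rho v)+\dv(\rho v\otimes v)+\nabla P(\rho)=\rho\nabla V_\rho,
\]
with $P(r)=r\Phi'(r)-\Phi(r)$, we understand the force as the divergence of
$-\frac1{4\pi}(\nabla V_\rho\otimes\nabla V_\rho-\frac12|\nabla V_\rho|^2\,\mathrm{id})$.
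We call a distributional solution of the initial value problem \emph{admissible}
if for almost every $t$ we have $\rho(t)\in\F_M$ and the energy
$\frac12\int\rho|v|^2+\Hr(\rho)$ does not exceed its initial value. For almost every
$M\in\,]M_*,M^*[$, \eqref{quant} bounds the squared distance of such a solution to
the shifts of $\rho_0$ by $C$ times its initial excess energy. At exceptional masses
a solution can instead drift along an arc of minimizers. Instabilities caused by an
additional zero mode are familiar for solitary waves, cf.\ \cite{CP}.

\begin{theorem}\label{unstable}
There are a regular $\Phi$, a minimizer $\rho_0$, a radial vector field
$\xi\in C^1_c(\R^3)$, and $\delta>0$ such that for every $0<\eps\leq1$ the following
holds. No spherically symmetric, admissible solution on $[0,1/\eps]$ with initial
data $(\rho_0,\eps\xi)$ satisfies $\inf_a\|T^a\rho(t)-\rho_0\|_1\leq\delta$ for
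almost all $t$.
\end{theorem}

\proof
In Lemma~\ref{inverse} take $\zeta$ nondecreasing and equal to $1/2$ near some
$\lambda_0$. For $\lambda$ near $\lambda_0$ the stars $\rho_\lambda=g(u_\lambda)$,
$u_\lambda=V_\lambda-\lambda$, are minimizers of the same mass $M$. Let
$\rho_0:=\rho_{\lambda_0}$. Constants are independent of $\eps$, of small $\delta$,
and of $\lambda$ near $\lambda_0$.

{\em The zero mode.} Inside the star let
$\xi_\lambda:=-x\,\partial_\lambda m_\lambda/(4\pi r^3\rho_\lambda)$, so that
$\partial_\lambda\rho_\lambda+\dv(\rho_\lambda\xi_\lambda)=0$. Near the surface,
\[
M-m_\lambda=4\pi u_\lambda^{n+1}\int_0^1s^nj_\lambda(su_\lambda)\,ds,\qquad
\rho_\lambda=u_\lambda^n .
\]
Here $u_\lambda$ and $j_\lambda$ are $C^2$ in all variables across the surface,
since $g\in C^2(\R)$. Hence $\xi_\lambda$ extends to a compactly supported radial
field which is $C^1$ in $(\lambda,x)$. Write $\xi:=\xi_{\lambda_0}=\nabla\psi$ with
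$\psi\in C_c^2$, and put $J(\lambda):=\int\rho_\lambda\psi$. Then
$J_0:=J'(\lambda_0)=\int\rho_0|\xi|^2>0$.

Suppose that a solution as in the theorem stays within distance $\delta$. Then
$\|\rho(t)-\rho_0\|_1\leq3\delta$. To see this, compare the symmetric function
$\rho(t)$ with $T^a\rho_0$ and $T^{a'}\rho_0$, where $|a|=|a'|=|a-a'|$. Moreover,
\[
\frac12\int\rho|v|^2+\Hr(\rho)-h_M\leq\frac12J_0\eps^2 .
\]
Define $\lambda(t)$ by $J(\lambda(t))=\int\rho(t)\psi$. Then
$|\lambda(t)-\lambda_0|\leq C\delta$, and by the continuity equation $\lambda$ is
Lipschitz with
\begin{equation}\label{drift}
\frac d{dt}J(\lambda(t))=\int\rho v\cdot\xi,\qquad|\dot\lambda|\leq C\eps .
\end{equation}

{\em The distance to the arc.} The density $\rho=\rho(t)$ is bounded in $L^{4/3}$
by \eqref{coerc}, so $\|V_\rho-V_0\|$ is small by \eqref{hls}. By \eqref{virial},
$\partial_\lambda\langle V_\lambda,V_0\rangle=3M/4$ at $\lambda_0$. Hence there is
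$\lambda'$ near $\lambda_0$ such that the small radial function
$\phi:=V_\rho-V_{\lambda'}$ is orthogonal to $V_0$. In the present case
$d\nu=g'(u_\lambda)\,dx$, so $q$ differs from $\|\cdot\|^2$ by a compact form which
is continuous in $\lambda$. By Lemma~\ref{kernel} it is coercive on radial functions
orthogonal to $V_0$, uniformly for $\lambda$ near $\lambda_0$. At $\lambda'$, and
with $\beta$ the $\nu$-mean of $\phi$, Taylor's formula gives
$N(\phi-\beta)\leq\frac12\int(\phi-\beta)^2d\nu+C\|\phi\|^3$; outside $B_{2R}$ the
integrand is at most $C\phi^6$. Now \eqref{expand} and \eqref{dual} yield
$\|\phi\|\leq C\eps$. Lemma~\ref{pinsker} gives
$\|\rho-\rho_{\lambda'}\|_1\leq C\eps$, so $|\lambda'-\lambda(t)|\leq C\eps$. By
\eqref{expand} again,
\begin{equation}\label{near}
\|V_\rho-V_\lambda\|^2+d(\rho,\rho_\lambda)\leq C\eps^2,\qquad\lambda=\lambda(t).
\end{equation}

{\em The momentum along the arc.} For $p(t):=\int\rho v\cdot\xi_{\lambda(t)}$ the
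momentum equation gives $p(0)=J_0\eps$ and
\[
\dot p=\int\rho\,v\otimes v:\nabla\xi_\lambda
+\dot\lambda\int\rho v\cdot\partial_\lambda\xi_\lambda
+\int\big(P(\rho)\dv\xi_\lambda+\rho\,\xi_\lambda\cdot\nabla V_\rho\big).
\]
The first two terms are $O(\eps^2)$. The third vanishes for $\rho=\rho_\lambda$.
With $\sigma:=\rho-\rho_\lambda$ it therefore equals
\[
\int\big(P(\rho)-P(\rho_\lambda)-P'(\rho_\lambda)\sigma\big)\dv\xi_\lambda
+\int\sigma\,\xi_\lambda\cdot\nabla V_\sigma+\int(\ell-1)\,\sigma,
\]
where $\ell:=P'(\rho_\lambda)\dv\xi_\lambda+\xi_\lambda\cdot\nabla V_\lambda
+\partial_\lambda V_\lambda$ and we used $\int\sigma=0$. Since $gg''/(g')^2$ is
bounded, $|P''|\leq C\Phi''$, and the first integral is bounded by
$Cd(\rho,\rho_\lambda)$. The second is bounded by $C\|V_\sigma\|^2$, by the
divergence form of the force. Inside the star,
\[
\ell=\frac{\dv(\rho_\lambda\xi_\lambda)}{g'(u_\lambda)}+\partial_\lambda V_\lambda
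=-\partial_\lambda u_\lambda+\partial_\lambda V_\lambda=1 .
\]
The function $\ell$ is continuous, and outside the star it is bounded and Lipschitz.
Hence $|\ell-1|\leq C(-u_\lambda)_+$, and the third integral is bounded by
$Cd(\rho,\rho_\lambda)$ as well. By \eqref{near}, $|\dot p|\leq C\eps^2$.

It follows that $p\geq J_0\eps/2$ on $[0,\tau/\eps]$, with $\tau\in\,]0,1]$
independent of $\eps$ and $\delta$. On this interval
$\int\rho v\cdot\xi\geq p-C\delta\eps\geq J_0\eps/4$. By \eqref{drift},
$J_0\tau/4\leq J(\lambda(\tau/\eps))-J(\lambda_0)\leq C\delta$, which is false for
small $\delta$.
\prfe

Like the stability theorem of \cite{R2}, Theorem~\ref{unstable} does not assert
the existence of solutions. It says that a spherically symmetric, admissible
solution with these data either ceases to exist or leaves a fixed neighborhood of
the shifts of $\rho_0$ by time $1/\eps$. In this sense the isolatedness assumption
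in \cite{R2} cannot be dropped, while by Theorem~\ref{rate}~(a) it holds
automatically for all but countably many masses.

\end{document}
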